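\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Viid}{V_{\mathrm{iid}}}

\title{Prophets, Secretaries, and Records:\\ When Identical Distributions Are the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller receives $n$ offers in random order, drawn independently from known distributions.
Esfandiari, HajiAghayi, Lucier and Mitzenmacher showed that, under a no-superstars condition,
she can pick the best offer almost as often as if the offers were i.i.d. Nuti removed the
condition. We prove that the i.i.d.\ instance is the worst case, exactly and for every $n$, for
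\emph{every} objective that is defined through the successive records of the sequence. This gives
tight bounds for non-identical distributions in the best-choice problem with any number of
choices, with selection costs, or with a random horizon.

It is natural to conjecture the same for all objectives that depend only on ranks. We prove this
for $n\le3$ and disprove it for every $n\ge4$. It fails for choosing one of the two best of four
values. For each $n\ge 4$, it also fails once the best-choice problem is given a sufficiently small
positive prize for the second-best value.
\end{abstract}

\section{Introduction}

Suppose that independent numbers with known distributions are shown to us in random order, and
that we must react to each before seeing the next. Our payoff depends on how the numbers rank
in the end. Can differences between the distributions ever work against us?

For a small example, take a seller who meets $n$ buyers and may ask $r$ of them, on the spot, to
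keep their offers open. She wants the best offer to be among these $r$. She might also pay a fee for
each request, or face an uncertain closing date. Such problems are classical when all buyers are
alike. We would like their guarantees to hold when they are not.

\paragraph{Secretaries with Known Distributions}
Gilbert and Mosteller~\cite{GM} solved the problem of stopping at the maximum of $n$ i.i.d.\ values.
The optimal success probability tends to about $0.5801$. Later work on i.i.d.\ values allows a random
horizon~\cite{Por} or several choices~\cite{Ano}, rewards the time for which the chosen value stays
in the lead~\cite{FHT}, or aims at the penultimate record~\cite{Tam}.

Esfandiari, HajiAghayi, Lucier and Mitzenmacher~\cite{EHLM} introduced the version with
non-identical distributions in random order. Their main theorem approaches $0.5801$ when no
distribution is likely to produce the maximum. They conjectured that the i.i.d.\ instance is the
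worst case for each $n$, and they asked about multiple selections and other functions of the rank.
Nuti~\cite{Nuti} proved the conjecture, and his theorem is the closest result to ours. His proof
applies the AM--GM inequality to the terms of an explicit formula for the success probability of a
single-choice threshold rule.

\paragraph{Our Contributions}
Our main result, Theorem~\ref{thm:main}, extends Nuti's theorem from one objective to all
\emph{record objectives}. In these, the payoff may depend arbitrarily on our actions and on which
observations were the best so far. Each step may also earn a reward that depends on the final rank
of the current leader. All the problems above are of this kind. There is no loss in the bound and no
assumption on the distributions.

As in the model of~\cite{EHLM}, the algorithm is told which distribution produced each value.
Nuti's algorithm does not need these labels, but we show that Theorem~\ref{thm:main} is false without
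them. For the problem with $r$ choices, we give a threshold algorithm that ignores labels and still
comes arbitrarily close to the best guarantee that holds for all $n$.

We then ask whether the restriction to records can be dropped. It can for $n\le3$
(Theorem~\ref{thm:three}), and it cannot for any $n\ge4$ (Theorem~\ref{thm:counter}). The
counterexamples use a single choice and a reward that is monotone in the rank. One of them is the
top-$k$-choice problem of~\cite{EHLM} in random order, with $k=2$ and $n=4$.

\subsection{Results and Techniques}

We view an instance as the monotone path $x\mapsto(F_1(x),\dots,F_n(x))$ traced by its
distribution functions. The i.i.d.\ instance is the diagonal. After rounding, the path is a sequence
of unit steps in a grid, and the expected payoff from the next record is a sum along the path. If the
continuation value is symmetric and convex in each coordinate, then sorting the steps toward the
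diagonal can only lower this sum. The key fact is that the sorted sum is again convex in each
coordinate of the starting point. This permits a backward induction that never needs to know the
optimal algorithm.

For other objectives, the threshold for one value can depend on an earlier value. We show that if this
dependence is curved, the diagonal can be bent in two places so that the payoff drops. The drop is of
fourth order in the size of the perturbation for $n\ge5$, and of fifth order for $n=4$.

\subsection{Outline of Paper}
Section~\ref{sec:notation} sets up the model. Section~\ref{sec:record} proves the main theorem and
gives its consequences. Section~\ref{sec:rank} treats general rank objectives, and
Section~\ref{sec:conclusion} lists open problems. The appendices contain further related work and
the longer proofs.

\section{Notation}\label{sec:notation}

An instance $D$ consists of known distributions $D_1,\dots,D_n$ with distribution functions $F_i$.
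We take the $F_i$ to be continuous, which loses nothing if ties are broken at random. The values
$x_i\sim D_i$ are independent, and $\pi$ is an independent uniform permutation. At step $t$ the
algorithm sees the \emph{label} $\pi_t$ and the value $x_{\pi_t}$, and picks an action $\alpha_t$ from
a finite set. In an \emph{ordinal objective}, the payoff is any real function of the actions and of the
ranks of $x_{\pi_1},\dots,x_{\pi_n}$, where the largest value has rank $1$. We write $V(D)$ for the
optimal expected payoff, and $\Viid$ for its value when all $D_i$ are uniform on $[0,1]$.

The \emph{leader} at step $t$ is the largest of the first $t$ values, and $R_t$ is its rank among all
$n$ values. We set $\chi_t=1$ if the $t$-th value is the leader, in which case it is a \emph{record},
and $\chi_t=0$ otherwise.

\begin{definition}[Record Objective]
A record objective is an ordinal objective whose payoff has the form
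$\sum_{t=1}^n\rho_t(\chi_1,\alpha_1,\dots,\chi_t,\alpha_t;R_t)$ for arbitrary real functions $\rho_t$.
\end{definition}

The term $t=n$ already covers every function of the actions and the record indicators.

For a vector $a$, we write $a_{-i}$ and $a_{-ij}$ for $a$ with the indicated coordinates deleted, and
$\one$ is the all-ones vector. A function is \emph{multi-affine} if it is affine in each coordinate. The
symmetric multi-affine functions are the linear combinations of the elementary symmetric
polynomials $e_k$. A function on a grid $\{0,\dots,K\}^m$ is \emph{admissible} if it is symmetric and
convex in each coordinate separately. Sums and maxima of admissible functions are admissible.

\section{Algorithms for Record Objectives}\label{sec:record}

\begin{theorem}\label{thm:main}
For every $n$, every record objective and every instance $D$, we have $V(D)\ge\Viid$.
\end{theorem}

\subsection{Rounding to Words}

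A \emph{word} $w$ is a sequence in which each of the letters $1,\dots,n$ occurs $K$ times. It defines
a discrete instance without ties, in which $x_i$ is a uniformly random position of the letter $i$. Let
$w^*$ be the word $12\cdots n$ repeated $K$ times.

\begin{lemma}\label{lm:round}
Fix an ordinal objective. For every $D$ and $K$ there is a word $w$ with $V(D)\ge V(w)-O(1/K)$.
Moreover, $V(w^*)\ge\Viid-O(1/K)$.
\end{lemma}
\begin{proof}
Cut each $D_i$ into $K$ disjoint intervals of probability $1/K$ and pick a point in each. List these
$nK$ points in increasing order, breaking ties arbitrarily. Their labels form $w$. On $D$, run the
optimal algorithm for $w$, replacing each value by the position of its interval. This preserves the
order of $x_i$ and $x_j$ unless their intervals meet. Two families of $K$ disjoint intervals have fewer
than $2K$ meeting pairs, so all ranks are preserved with probability at least $1-n^2/K$. Payoffs are
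bounded, and the first claim follows.

On $w^*$, replace the $k$-th occurrence of any letter by a fresh uniform number in $((k-1)/K,k/K]$.
The resulting numbers are i.i.d.\ uniform. They have the correct ranks unless two share the same $k$,
which has probability at most $n^2/K$.
\end{proof}

\subsection{Sorting a Path}

A \emph{path} from $a\in\{0,\dots,K\}^m$ reaches $K\one$ by raising one coordinate by $1$ at a time.
A step that raises coordinate $i$ at the point $b$ has \emph{level} $b_i+1$. The path is \emph{sorted}
if its levels are nondecreasing. Given a function $\varphi$ on $\{0,\dots,K\}^{m-1}$, this step
\emph{costs} $\varphi(b_{-i})$. Let $T\varphi(a)$ be the least total cost of a path from $a$.

\begin{lemma}\label{lm:sort}
If $\varphi$ is admissible, then every sorted path from $a$ has cost $T\varphi(a)$, and $T\varphi$ is
admissible.
\end{lemma}
\begin{proof}
The case $m=1$ is trivial. Write $\nabla_c(k)=\varphi(k,c)-\varphi(k-1,c)$, which is nondecreasing
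in $k$. Suppose that a step of level $k$ is directly followed by a step of level $\ell$ in another
coordinate, and let $c$ list the other $m-2$ coordinates. The two steps cost
$\varphi(\ell-1,c)+\varphi(k,c)$. In the opposite order they cost $\varphi(k-1,c)+\varphi(\ell,c)$.
Exchanging them therefore saves
\begin{equation}\label{eq:swap}
\nabla_c(k)-\nabla_c(\ell),
\end{equation}
which is nonnegative if $k>\ell$ and zero if $k=\ell$. Such exchanges turn any path into any given
sorted path. This proves the first claim.

Clearly $T\varphi$ is symmetric. To prove convexity in the first coordinate, fix $a_{-1}$ and a sorted
path from $a_{-1}$ in the other coordinates. For a step $s$ of this path, let $\ell_s$ be its level and
let $c_s$ list its $m-2$ stationary coordinates. Now start at $(k-1,a_{-1})$, raise the first
coordinate, and continue along a sorted path that extends the fixed one. This costs
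$\varphi(a_{-1})+T\varphi(k,a_{-1})$. We sort the whole path by moving its first step past all steps of
level less than $k$. By~\eqref{eq:swap},
\[
T\varphi(k,a_{-1})-T\varphi(k-1,a_{-1})
=-\varphi(a_{-1})+\sum_{s:\,\ell_s<k}\big(\nabla_{c_s}(k)-\nabla_{c_s}(\ell_s)\big).
\]
Each summand is nonnegative and nondecreasing in $k$, and the range of summation grows with $k$.
Hence the left side is nondecreasing in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:round}, it suffices to show that $V(w)\ge V(w^*)$ for every word $w$.

After $t$ steps, let $h=(\chi_1,\alpha_1,\dots,\chi_t,\alpha_t)$ and $m=n-t$. For each of the $m$
unseen letters $j$, let $a_j$ count its occurrences below the leader, with $a=0$ when $t=0$. Given
everything seen so far, $R_t-1$ is a sum of independent Bernoulli variables with means $1-a_j/K$.
The conditional expectation of $\rho_t$ is thus a symmetric multi-affine function $\bar\rho_h(a)$
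that does not depend on $w$. We may pay $\bar\rho_h(a)$ at step $t$ in place of $\rho_t$.

Define $\Psi_h=0$ for $t=n$. For $t<n$ and $\chi\in\{0,1\}$, define
\[
\varphi_{h,\chi}=\max_\alpha\big(\bar\rho_{(h,\chi,\alpha)}+\Psi_{(h,\chi,\alpha)}\big),
\qquad
\Psi_h(a)=\frac1{mK}\Big(\sum_i a_i\,\varphi_{h,0}(a_{-i})+T\varphi_{h,1}(a)\Big).
\]
All these functions are admissible, by backward induction. Indeed, $a_i\varphi_{h,0}(a_{-i})$ is linear
in $a_i$ and convex in every other coordinate, and Lemma~\ref{lm:sort} handles $T\varphi_{h,1}$.

We claim that the optimal expected payoff from steps $t+1,\dots,n$ is at least $\Psi_h(a)$, with
equality for $w^*$. This is clear for $t=n$. For $t<n$, the next observation is uniform among the $mK$
positions of unseen letters. Of these, $a_i$ have letter $i$ and lie below the leader. They give
$\chi=0$ and the new vector $a_{-i}$. The positions above the leader, read in increasing order, form
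a path from $a$. The step that raises coordinate $i$ at $b$ gives $\chi=1$ and the new vector $b_{-i}$.
By induction, the optimal payoff is at least
\[
\frac1{mK}\Big(\sum_i a_i\,\varphi_{h,0}(a_{-i})+\text{the cost of this path under }\varphi_{h,1}\Big),
\]
with equality for $w^*$. The cost is at least $T\varphi_{h,1}(a)$. For $w^*$ the path is sorted, so
equality holds by Lemma~\ref{lm:sort}. This proves the claim, and $t=0$ gives $V(w)\ge V(w^*)$.
\end{proof}

\subsection{Multiple Choices and Other Consequences}

\begin{corollary}
For every $n$, the i.i.d.\ instance is a worst case for each of the following goals:
\begin{enumerate}
\item including the maximum among at most $r$ chosen values, with or without a cost per choice;
\item doing the same for the maximum of the first $N$ values, where the process ends after an
independent random number $N\le n$ of steps with known distribution;
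\item maximizing the expected time for which the chosen value remains the leader;
\item stopping at the $j$-th last record, or at one of the last $j$ records;
\item maximizing the expectation of any function of the chosen value's rank, when only records may be
chosen and choosing nothing pays $0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The maximum of the first $N$ values is the last record up to step $N$. So in the first four cases the
payoff is a function of the actions and record indicators, once we average over $N$ and ignore choices
beyond the budget. In the last case, a record chosen at step $t$ has rank $R_t$.
\end{proof}

Let $\gamma_{n,r}$ be the optimal probability of catching the maximum of $n$ i.i.d.\ values with $r$
choices. As Nuti~\cite{Nuti} observed for $r=1$, we may add a value that is always the smallest, so the
corollary gives $\gamma_{n,r}\ge\gamma_{n+1,r}$. The best guarantee valid for all instances is
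therefore $\gamma_r=\lim_n\gamma_{n,r}$, where $\gamma_1\approx0.5801$. A simple algorithm approaches it.

\begin{theorem}\label{thm:blind}
For every $r$, $n$ and $\eps>0$, there is a randomized threshold algorithm with $r$ choices that
catches the maximum with probability at least $\gamma_r-\eps$. It ignores labels and needs only the
distribution of $\max_i x_i$.
\end{theorem}

For general record objectives, labels are needed.

\begin{theorem}\label{thm:labels}
For $n=5$ there are a record objective and an instance on which $\Viid>0$, but every algorithm that
does not see labels has expected payoff at most $0$.
\end{theorem}

Both proofs are in Appendix~\ref{app:record}.

\section{Top-2-Choice and Other Rank Objectives}\label{sec:rank}

The induction above forgets a leader as soon as it is overtaken. General ordinal objectives do not
allow this. With three values the difficulty can be avoided, but with four it cannot.

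\begin{theorem}\label{thm:three}
If $n\le3$, then $V(D)\ge\Viid$ for every ordinal objective and every instance $D$.
\end{theorem}

\begin{theorem}\label{thm:counter}
Each of the following single-choice problems has an instance $D$ with $V(D)<\Viid$.
\begin{enumerate}
\item[(a)] $n=4$, and the payoff is $1$ for rank $1$ or $2$, and $0$ otherwise.
\item[(b)] $n\ge4$, and the payoff is $1$ for rank $1$, $\delta$ for rank $2$, and $0$ otherwise. Here
$\delta>0$ is any number that is sufficiently small in terms of $n$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:three} in Appendix~\ref{app:rank}. For Theorem~\ref{thm:counter}, we alter
the uniform instance in a way that affects only the decision at step $2$.

Fix disjoint closed intervals $I,J\subset(0,1)$, with $I$ below $J$. A \emph{perturbation} is an
instance on $[0,1]$ with $F_l(x)=x$ for all $l$ and all $x\notin I\cup J$. It is \emph{small} if its
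densities are uniformly close to $1$. An algorithm is \emph{coarse} if it uses only the relative order
of its observations and their values after $I$ and $J$ are each collapsed to a point. A coarse
algorithm has the same expected payoff on all perturbations. Indeed, the collapsed values always have
the same joint distribution, and given these, the order within $I$ and within $J$ is uniform by
exchangeability. The same holds conditionally on initial observations outside $I\cup J$.

The next lemma, proved in Appendix~\ref{app:rank}, handles the one decision that will not be coarse.

\begin{lemma}\label{lm:curve}
Let $m=n-2\ge2$. Let $f$ and $g$ be symmetric multi-affine functions with positive partial derivatives
on $I^m$ and $(1-J)^m$, respectively. Suppose that $f(u\one)=g(v\one)$ defines a bijection
$v:I\to1-J$ that is not affine. For a perturbation $D$, put $F=(F_1,\dots,F_n)$ and
\[
H(D)=\sum_{i\ne j}\int_I\int_J\Big(f\big(F_{-ij}(u)\big)-g\big(\one-F_{-ij}(x)\big)\Big)^+
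\,dF_j(x)\,dF_i(u).
\]
Then there are arbitrarily small perturbations on which $H$ is smaller than on the uniform instance.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The \emph{advantage} after an observation is the expected payoff from stopping minus that from
continuing optimally. At a record $x$ with previous leader $u$, write $a_l=F_l(u)$ and $y_l=1-F_l(x)$
for the unseen labels $l$, with $a_l=0$ at step $1$. In each problem we find $I,J,f,g$ as in
Lemma~\ref{lm:curve} with the following property.
\begin{quote}
$(*)$ One coarse algorithm makes optimal decisions on all small enough perturbations, except at step
$2$ when the first value is in $I$ and the second is in $J$. There it continues, and the advantage is
$f(a)-g(y)$.
\end{quote}
Then $V(D)$ is a constant plus $H(D)/(n(n-1))$, and the lemma completes the proof.

We use two observations. First, a small perturbation changes all advantages by a uniformly small
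amount, since it is close to the uniform instance in total variation. Second, suppose that the
advantage at a record at step $2$ is $f(a)-g(y)$ on a larger region, on which $f$ and $g$ are
increasing. Let $L=f(I^m)=g((1-J)^m)$. Then $f(a)$ lies below, in, or above $L$ according as $u$ lies
below, in, or above $I$. Likewise $g(y)$ lies above, in, or below $L$ according as $x$ lies below, in,
or above $J$. Since $u<x$, the collapsed values determine the optimal decision in this region, unless
$u\in I$ and $x\in J$.

\medskip\noindent\textbf{Problem (a).}
Take $f(a)=\frac14+\frac12a_1a_2$, $g(y)=\frac32y_1y_2$ and $I=[\frac14,\frac13]$. Then
$v(u)=\sqrt{(1+2u^2)/6}$ is not affine, and $J=1-v(I)\subset(0.54,0.57)$.

At step $4$ we accept. At step $3$, on every perturbation, it is optimal to accept a record, to reject
the smallest of the three values, and to accept the middle one exactly when it exceeds $\frac12$. These
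decisions are coarse. On the uniform instance, continuing after two values $u<x$, seen in either
order, therefore yields
\[
W(u,x)=1-x+\int_u^x\max(z,1-z)\,dz+u(1-u).
\]
If neither value is in $I\cup J$, the perturbation does not affect the advantage at step $2$. So assume
that one of them is, which implies $u\le0.6$.

If $u$ came second, the unperturbed advantage is at most $u^2-(1-u)(\frac12+u)\le-0.08$, so we
continue. If $x$ came second, it is $1-(1-x)^2-W(u,x)$. This expression is strictly increasing in both
variables and vanishes at $u=x=\frac12$. Under our assumption it is thus bounded away from zero when
both values are at most $\frac12$, where we continue, and when both are at least $\frac12$, where we
stop. For $u\le\frac12\le x$ it equals
\[
\tfrac14+\tfrac12u^2-\tfrac32(1-x)^2.
\]
In this last region, the advantage on a perturbation depends only on the probabilities with which the
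two unseen values fall in the four intervals cut out by $u,\frac12,x$. It is a symmetric function of
the two pairs $(a_l,y_l)$ that is affine in each pair. Such a function is determined by its values on
equal pairs, so it is $f(a)-g(y)$, and the second observation applies.

At step $1$, the advantage at a value outside $I\cup J$ is unaffected, because all later decisions are
then coarse. At a value $x\le0.6$ in the uniform instance, stopping yields $3x^2-2x^3\le0.648$, while
accepting the next record yields $1-x^3-(1-x)^3/3\ge\frac23$. So we continue on $I\cup J$. This
proves~$(*)$.

\medskip\noindent\textbf{Problem (b).}
Consider a record with $k\ge1$ values still to come, of which a random number $N$ exceed it. Compare
stopping with the rule that accepts the next record, or the last value if there is none. If $N\ge1$,
that rule gets a uniformly random one of the $N$ best values. If $N=0$, it gets rank $2$ exactly when
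the last value beats the previous leader and the other unseen values. So the gain from stopping is
\begin{equation}\label{eq:adv}
\psi_k(y)+\frac\delta k\prod_l a_l,
\end{equation}
where $\psi_k$ is the symmetric multi-affine function
\[
\psi_k=\Pr[N=0]-\sum_{j\ge1}\frac{\Pr[N=j]}j
+\delta\Big(\Pr[N=1]-\sum_{j\ge2}\frac{\Pr[N=j]}j-\frac{\Pr[N=0]}k\Big).
\]
For $\delta=0$ we have
$\psi_k((1-x)\one)=x^k\big(1-\sum_{j=1}^k\frac1j\binom kj(\frac{1-x}x)^j\big)$. This has a single root
$\theta_{n-k}$ in $[0,1]$, at which its derivative is positive, and
$1>\theta_1>\dots>\theta_{n-1}>0$. For $\delta=0$ and uniform values, the optimal rule accepts a record
at step $t<n$ exactly when it exceeds $\theta_t$~\cite{GM}. The advantage at a record is then equal
to~\eqref{eq:adv} above $\theta_t$, and at most~\eqref{eq:adv} below $\theta_t$.

Choose disjoint closed intervals $U_t\subset(0,1)$ centered at the $\theta_t$. Make $U_2$ short enough
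that $g=-\psi_m$ has positive partial derivatives on $(1-U_2)^m$ for all small $\delta\ge0$. Let $I$ lie
strictly between $U_3$ and $U_2$, and let $f(a)=\frac\delta m\prod_l a_l$. By the implicit function
theorem, $v(u)=v_\delta+c\,\delta u^m+O(\delta^2)$ in $C^2(I)$, where $c>0$ and
$v_\delta=1-\theta_2+O(\delta)$ do not depend on $u$. So for small $\delta>0$ the map $v$ is not
affine, and $J=1-v(I)\subset U_2$.

Let $\delta$ and the perturbation be small. By continuity, at step $t<n$ an optimal algorithm accepts
records above $U_t$ and rejects records below $U_t$. While it runs, the leader is then bounded away from
$1$, so continuing is worth at least a positive constant. Hence it rejects non-records before step $n$.
If it rejects a record in $U_t$, it accepts the next record, so the advantage in $U_t$
is~\eqref{eq:adv}. For $t\ne2$, neither this record nor the previous leader lies in $I\cup J$, so the
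perturbation does not affect the decision. For $t=2$ the advantage is $f(a)-g(y)$, and the second
observation applies. This proves~$(*)$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Identical distributions are the worst case for all record objectives. They are the worst case for all
ordinal objectives precisely when $n\le3$.

Our counterexamples compare instances of the same size, and their gaps are very small. They leave open
whether, for a fixed monotone reward such as top-$k$, the infimum over all $n$ and all instances equals
the i.i.d.\ limit. Also, the dynamic program behind Theorem~\ref{thm:main} has exponential size. Can an
efficient i.i.d.\ algorithm for a record objective always be turned into an efficient algorithm with the
same guarantee for arbitrary distributions?

\begin{thebibliography}{99}
\bibitem{Ano} K. Ano. Optimizing multiple selection with a random number of objects: full information
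case. \emph{RIMS K\^oky\^uroku} 1132.
\bibitem{CSZ} J. Correa, R. Saona, and B. Ziliotto. Prophet secretary through blind strategies.
\emph{Mathematical Programming} 190, 2021.
\bibitem{EHLM} H. Esfandiari, M. HajiAghayi, B. Lucier, and M. Mitzenmacher. Prophets, secretaries,
and maximizing the probability of choosing the best. \emph{AISTATS}, 2020. arXiv:1910.03798.
\bibitem{FHT} T. Ferguson, J. Hardwick, and M. Tamaki. Maximizing the duration of owning a relatively
best object. \emph{Contemporary Mathematics} 125, 1992.
\bibitem{GM} J. Gilbert and F. Mosteller. Recognizing the maximum of a sequence.
\emph{J. Amer. Statist. Assoc.} 61:35--73, 1966.
\bibitem{Gne} A. Gnedin. Optimal stopping with rank-dependent loss. arXiv:0705.2976, 2007.
\bibitem{Harb} E. Harb. New prophet inequalities via Poissonization and sharding.
arXiv:2307.00971, 2023.
\bibitem{Li} D. Li. Exact tightness for single-sample max-prob prophet secretary and the two-sided
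game of Googol. arXiv:2611.40588, 2026.
\bibitem{Nuti} P. Nuti. The secretary problem with distributions. \emph{IPCO}, 2022. arXiv:2012.02888.
\bibitem{NV} P. Nuti and J. Vondr\'ak. Secretary problems: the power of a single sample.
\emph{SODA}, 2023. arXiv:2208.09159.
\bibitem{Por} Z. Porosi\'nski. The full-information best choice problem with a random number of
observations. \emph{Stochastic Process. Appl.} 24:293--307, 1987.
\bibitem{Tam} M. Tamaki. Optimal selection of the penultimate candidate.
\emph{RIMS K\^oky\^uroku} 2126.
\end{thebibliography}

\appendix

\section{Further Related Work}

Another line of work keeps the best-choice objective and reduces what is known about the
distributions. Nuti~\cite{Nuti} approaches $0.5801$ with a number of samples per distribution that does
not depend on $n$. With one sample, Nuti and Vondr\'ak~\cite{NV} obtain $0.5009$, and Li~\cite{Li}
obtains about $0.5024$, which is optimal among comparison-based algorithms.

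When the goal is the expected value, non-identical distributions in random order have a strictly worse
competitive ratio than i.i.d.\ ones~\cite{CSZ}. That separation relies on the magnitudes of the values.
For i.i.d.\ values and general rank objectives, Gnedin~\cite{Gne} studies how optimal rules depend on
the history. Theorem~\ref{thm:counter} exploits this kind of dependence.

\section{Appendix: Omitted Proofs from Section~\ref{sec:record}}\label{app:record}

The first proof splits each distribution into many small pieces. This is the Poissonization idea
of~\cite{EHLM}; see also~\cite{Harb}. The threshold structure of the i.i.d.\ problem is classical
(compare~\cite{Ano}), and we derive the form that we need.

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Consider uniform i.i.d.\ values, with leader $x$, $k$ values to come and $j$ choices left. Let
$v_{k,j}(x)$ be the optimal probability that a future choice is the maximum. Then $v_{0,j}=v_{k,0}=0$
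and
\[
v_{k+1,j}(x)=xv_{k,j}(x)+\int_x^1\max\{v_{k,j}(z),\,z^k+v_{k,j-1}(z)\}\,dz .
\]
Put $\Delta_{k,j}=v_{k,j}-v_{k,j-1}$ and $\Delta_{k,0}=\infty$. We claim that $\Delta_{k,j}(x)$ is
nonincreasing in $j$ and in $x$. If this holds for $k$, then
\[
\Delta_{k+1,j}(x)=x\Delta_{k,j}(x)+\int_x^1\mu_j(z)\,dz,\qquad
\mu_j(z)=\min\{\max\{\Delta_{k,j}(z),z^k\},\Delta_{k,j-1}(z)\}.
\]
Since $\mu_{j+1}\le\Delta_{k,j}\le\mu_j$, this is nonincreasing in $j$, and its derivative
$\Delta_{k,j}+x\Delta_{k,j}'-\mu_j$ is nonpositive. The optimal rule chooses a record $z$ when
$z^k\ge\Delta_{k,j}(z)$. It is therefore a threshold rule whose thresholds do not increase with $j$.

Take $M\gg n$ and $G=\prod_iF_i$. Assign our $n$ observations, in order, to a uniformly random
$n$-subset of $M$ slots. Replace each value $x$ by $G(x)^{1/M}$ and apply the optimal rule for $M$
values, skipping the empty slots.

To analyze this, realize $x_i$ as the top point of a Poisson process with $-\ln F_i(x)$ expected points
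above $x$, independently for each $i$. Let $z_1>z_2>\cdots$ be the top points of the union. The $k$-th
largest $x_i$ is at most $z_k$, with equality for $k=1$. For independent standard exponentials
$\xi_l$, the numbers $G(z_k)^{1/M}$ are jointly distributed as $\exp(-\sum_{l\le k}\xi_l/M)$. The
largest of $M$ uniform values are jointly distributed as $\exp(-\sum_{l\le k}\xi_l/(M-l+1))$. For
$k\le n$, the total variation distance between these vectors tends to $0$ as $M\to\infty$.

So with probability $1-o(1)$ we can couple our run with an i.i.d.\ run in which the top $n$ ranks
occupy the same slots, the maximum is the same, and all other values are at least ours. Each of our
records is a record in that run. If both runs have equally many choices left and ours makes a choice,
so does the other. Thus ours never has fewer choices left, and it catches the maximum whenever the
other does. It succeeds with probability at least $\gamma_{M,r}-o(1)$.
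\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $D_1,D_2,D_3$ be uniform on $[0,\frac12]$ and $D_4,D_5$ uniform on $[0,1]$. Put
$c_k=e_k(2,2,2,1,1)$, so $(c_1,\dots,c_5)=(8,25,38,28,8)$. Write
$P(z)=(14z^2-20z+7)^2=\sum_{k=1}^5p_kz^{k-1}$. After the first observation, the algorithm either
passes and gets $0$, or bets and gets
\[
-\sum_{k=1}^5\frac{p_k\,\eta^{1-k}}{k\,c_k}\binom{5-R_1}{k-1},
\]
where $\eta>0$ is small. For any instance with densities, the density of the first value at $x$ times
the conditional expectation of $\binom{5-R_1}{k-1}$ is
$\frac15\sum_iF_i'(x)e_{k-1}(F_{-i}(x))=\frac15\frac{d}{dx}e_k(F(x))$.

On our instance, the payoff from betting therefore has density $-\frac15P(x/\eta)\le0$ for
$x<\frac12$. For $x>\frac12$ we have $\frac d{dx}e_5(F(x))\ge1$, so for small $\eta$ the term $k=5$
makes the density negative. Without labels, no bet has positive expectation. On the uniform instance,
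however, the density at $x=\eta$ is
\[
-\frac15\sum_k\frac{p_k}{c_k}\binom5k
=-\frac15\Big(\frac{245}8-112+\frac{2980}{19}-100+\frac{49}2\Big)=\frac1{152}>0.\qedhere
\]
\end{proof}

\section{Appendix: Omitted Proofs from Section~\ref{sec:rank}}\label{app:rank}

\subsection{Three Values}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $n\le2$ every ordinal objective is a record objective. Let $n=3$, and translate so that the first
value is $0$. Let $\Psi(a,b)$ be the infimum of the optimal conditional payoff over all distributions
$P,Q$ of the two unseen values that have masses $a,b$ below $0$. We allow atoms as long as ties have
probability zero. The function $\Psi$ is symmetric. It is Lipschitz, because moving mass $\eta$ changes
payoffs by $O(\eta)$.

Next we show that $\Psi$ is convex in $a$. Apply $x\mapsto F_Q(x)+2\operatorname{sign}(x)$ to both
unseen values, spreading each atom of $Q$ uniformly over its jump. This preserves ranks almost surely.
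It cannot raise the optimal payoff, since the algorithm could apply the map itself. It also turns $Q$
into a distribution that depends only on $b$, so we may fix $Q$ in the infimum. For fixed $Q$, the
optimal payoff is a supremum of linear functions of $P$. Mixing nearly optimal choices of $P$ now proves
convexity.

We claim that $\Psi(u,u)$ is the optimal payoff on the uniform instance given that the first value is
$u$. Fix the first action and the sign of the second value. The second label is still uniform.
Generate the third value by drawing it conditionally on the same sign, and then, with the appropriate
probability $u$ or $1-u$, replacing it by a value of the opposite sign. The last action is taken with
all ranks known. After optimizing it and averaging over the replacement, we are left with an ordinal
objective for the two conditional draws. By Theorem~\ref{thm:main} with $n=2$, its value is least when
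their distributions are identical. (Atoms can first be spread over newly inserted intervals.) This
proves the claim, and hence $\Viid=\int_0^1\Psi(u,u)\,du$.

For a word $w$, the number $3K\,V(w)$ is at least the cost of its path from $0$ under the admissible
function $\Psi(\cdot/K)$. By Lemma~\ref{lm:sort}, this is at least the cost of a sorted path, which is
$3K\Viid+O(1)$. Lemma~\ref{lm:round} completes the proof.
\end{proof}

\subsection{Bending the Diagonal}

\begin{proof}[Proof of Lemma~\ref{lm:curve}]
Let $f_1,f_2$ be the first and the mixed second partial derivative of $f$ at $u\one$, and let $g_1,g_2$
be those of $g$ at $v(u)\one$. Differentiating $f(u\one)=g(v\one)$ twice gives
\[
\kappa:=v'=f_1/g_1,\qquad \beta:=f_2-\kappa^2g_2=g_1v''/(m-1).
\]
So $\omega=\beta^2/g_1$ is positive at some interior point $u^*$ of $I$.

\medskip\noindent\textbf{The perturbation.}
Let $d:I\to\mathbb R^n$ be smooth and zero near the endpoints, with $\sum_ld_l=0$. Put
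$a(u)=u\one+\eps d(u)$. Define $y(u)$ near $v(u)\one$ by the $n$ equations
\begin{equation}\label{eq:rows}
\sum_{j\ne i}s_{ij}=0\quad(1\le i\le n),\qquad\text{where } s_{ij}=f(a_{-ij})-g(y_{-ij}).
\end{equation}
At $\eps=0$ their Jacobian in $y$ is the invertible matrix $-mg_1(\one\one^T-\mathrm{Id})$. So $y$ is a
smooth function of $a$, with $y=v\one+\eps\kappa d+O(\eps^2)$ and $s_{ij}=O(\eps^2)$. Setting
$F_l(u)=a_l(u)$ and $1-F_l(1-v(u))=y_l(u)$ for $u\in I$ defines a perturbation with densities
$1+O(\eps)$. Its value of $H$ is
\[
H(\eps)=\sum_{i\ne j}\int_I\int_I\big(f(a_{-ij}(u))-g(y_{-ij}(z))\big)^+\,y_j'(z)\,a_i'(u)\,dz\,du .
\]

Let $Z=\sum(d_i-d_j)^2(d_k-d_l)^2$, summed over ordered quadruples of distinct indices, and let
$S=\sum_{i\ne j}s_{ij}^2$. Since $f$ and $g$ are symmetric and multi-affine,
\[
s_{ik}-s_{il}-s_{jk}+s_{jl}=\eps^2\beta(d_i-d_j)(d_k-d_l)+O(\eps^3).
\]
Square the left side and sum over quadruples, using~\eqref{eq:rows}. The squares contribute
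$4(n-2)(n-3)S$, the products that share an index contribute $8(n-3)S$, and the other products contribute
$8S$. The total is $4m(m+1)S$, so
\begin{equation}\label{eq:S}
S=\frac{\eps^4\beta^2Z}{4m(m+1)}+O(\eps^5).
\end{equation}

\medskip\noindent\textbf{The inner integral.}
Let $\Gamma$ be a symmetric multi-affine function of $n-1$ variables with
$\partial_j\Gamma(\zeta)=g(\zeta_{-j})$. It is obtained by replacing each $e_k$ in $g$ by $e_{k+1}$. Fix
$i$ and $u$. The bracket in $H(\eps)$ is decreasing in $z$, has a root in $I$, and equals $s_{ij}$ at
$z=u$. We integrate it up to $u$, and then from $u$ to the root. Summing over $j$ gives
\begin{equation}\label{eq:inner}
\Big[\sum_{j\ne i}f(a_{-ij})\,y_j-\Gamma(y_{-i})\Big]
+\sum_{j\ne i}\frac{s_{ij}^2\,y_j'}{2\,(g(y_{-ij}))'}+O(\eps^6),
\end{equation}
plus a term from the left endpoint of $I$. That term is a fixed symmetric multi-affine function of
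$a_{-i}$. Multiplied by $a_i'$ and summed over $i$, it is the derivative of a fixed function of $a(u)$.
Its contribution to $H(\eps)$ therefore does not depend on $\eps$.

Regard the square bracket in~\eqref{eq:inner} as a function of $y_{-i}$. Its gradient is
$s_i=(s_{ij})_{j\ne i}$. Its Hessian is $-M$, where $M=g_1(\one\one^T-\mathrm{Id})+O(\eps)$ is the
Hessian of $\Gamma$. In particular,
\begin{equation}\label{eq:M}
\xi^TM^{-1}\xi=-(1+O(\eps))\,|\xi|^2/g_1\qquad\text{whenever }\one^T\xi=0 .
\end{equation}
The bracket has a unique nearby critical point $\zeta$, with $\zeta_l=v+\kappa(a_l-u)+O(\eps^2)$. The
critical value is a smooth symmetric function $\Phi(a_{-i})$, and the bracket equals
$\Phi(a_{-i})-\frac12s_i^TM^{-1}s_i+O(\eps^6)$. Hence
$H(\eps)-H(0)=A(\eps)-A(0)+B(\eps)+O(\eps^6)$, where
\[
A=\int_I\sum_i\Phi(a_{-i})\,a_i'\,du,\qquad
B=\frac12\int_I\sum_ia_i'\Big(-s_i^TM^{-1}s_i+\sum_{j\ne i}\frac{s_{ij}^2\,y_j'}{(g(y_{-ij}))'}\Big)du .
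\]
By \eqref{eq:rows}, \eqref{eq:S} and \eqref{eq:M},
\begin{equation}\label{eq:B}
B(\eps)=\int_I\frac{1+1/m}{2g_1}\,S\,du+O(\eps^5)=\frac{\eps^4}{8m^2}\int_I\omega Z\,du+O(\eps^5).
\end{equation}

\medskip\noindent\textbf{The term $A$.}
Differentiating the critical point equations gives $\partial_j^2\Phi(a_{-i})=\sigma^TM^{-1}\sigma$. Here
$M$ is evaluated at $\zeta$, $\sigma_j=0$, and $\sigma_k=\partial_jf(a_{-ik})$ for $k\ne i,j$. Let
$\tau$ be the $j$-th column of $M$, so that $\tau_j=0$ and $\tau_k=\partial_jg(\zeta_{-k})$. Since
$M^{-1}\tau$ is the $j$-th unit vector, replacing $\sigma$ by $\xi=\sigma-\lambda\tau$ does not change
the quadratic form. Choose $\lambda=\kappa+O(\eps)$ so that $\one^T\xi=0$. For $k,l\notin\{i,j\}$ we have
$\xi_k-\xi_l=\eps\beta(d_l-d_k)+O(\eps^2)$. So~\eqref{eq:M} gives
\[
\partial_j^2\Phi(a_{-i})=-\eps^2\omega\,Q_{ij}+O(\eps^3),\qquad
Q_{ij}=\frac1{2m}\sum_{k,l\notin\{i,j\}}(d_k-d_l)^2 .
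\]
The same estimate holds when coordinate $j$ is moved anywhere between $a_i$ and $a_j$. We now
differentiate $A$, integrate by parts, and use the symmetry of $\Phi$:
\begin{align}
A'(\eps)&=\sum_{i<j}\int_I\big(\partial_j\Phi(a_{-i})-\partial_i\Phi(a_{-j})\big)(d_ja_i'-d_ia_j')\,du
\notag\\
&=\sum_{i<j}\int_I\big(-\eps^3\omega\,Q_{ij}(d_j-d_i)+O(\eps^4)\big)
\big(d_j-d_i+\eps(d_jd_i'-d_id_j')\big)\,du.\label{eq:A}
\end{align}
Since $\sum_{i<j}Q_{ij}(d_j-d_i)^2=Z/(4m)$, we get
$A(\eps)-A(0)=-\frac{\eps^4}{16m}\int_I\omega Z\,du+O(\eps^5)$. Together with~\eqref{eq:B},
\[
H(\eps)-H(0)=\frac{2-m}{16m^2}\,\eps^4\int_I\omega Z\,du+O(\eps^5).
\]
If $n\ge5$, any $d$ with $Z(u^*)>0$ proves the lemma.

\medskip\noindent\textbf{The case $n=4$.}
Now the fourth-order term vanishes, and we need the coefficient of $\eps^5$. The quantities $y$, $s$,
$M$ and $\Phi$ are smooth functions of $a$ and involve no derivatives of $d$. So this coefficient is the
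integral of two terms: a continuous function of $(u,d)$ that vanishes at $d=0$, and a term linear in
$d'$. We compute the latter.

In $B$, it comes from the factors $a'$ and $y'$. If $\{k,l\}$ is the complement of $\{i,j\}$, it is the
leading term of
\[
\frac{\eps}{2g_1}\sum_{i\ne j}s_{ij}^2\Big(\tfrac32d_i'+\tfrac12d_j'-\tfrac14d_k'-\tfrac14d_l'\Big).
\]
For $n=4$, equations~\eqref{eq:rows} force $s_{ij}=s_{kl}$. The brackets for $(i,j)$, $(j,i)$, $(k,l)$
and $(l,k)$ add up to $\frac32(d_1'+\dots+d_4')=0$, so $B$ contributes nothing. By~\eqref{eq:A}, the
contribution of $A$ is $-\frac15\int_I\omega\Lambda\,du$, where
\[
\Lambda=\sum_{i<j}\tfrac12(d_k-d_l)^2(d_j-d_i)(d_jd_i'-d_id_j').
\]

Let $d$ run once around the triangle $0\to(3,-1,-1,-1)\to(1,1,-1,-1)\to0$, slowing down at the corners
so that it is smooth. The integral of $\Lambda$ does not depend on the parametrization, and $\Lambda=0$
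on the two sides through $0$. Parametrize the third side as $d=(3-2z,-1+2z,-1,-1)$ for $0\le z\le1$. The
pairs $(1,3)$ and $(1,4)$ each contribute $-4z^2(4-2z)$, the pairs $(2,3)$ and $(2,4)$ each contribute
$2z(4-2z)^2$, and the other pairs contribute $0$. Thus
\[
\int_I\Lambda\,du=\int_0^132z(1-z)(2-z)\,dz=8 .
\]
Finally, let $d$ complete this loop within an interval of length $\ell$ around $u^*$. The coefficient of
$\eps^5$ is then $-\frac85\omega(u^*)+O(\ell)$. Fix $\ell$ so small that this is negative. Then
$H(\eps)<H(0)$ for all sufficiently small $\eps>0$.
\end{proof}

\end{document}
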